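# Boundary decay and Dirichlet heat kernel estimates for the fractional Laplacian with supercritical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha\in(0,1]$, let $D$ be a bounded smooth open set and let $b$ be a smooth vector field, which may be tangent to $\partial D$ to any order. We obtain explicit sharp two-sided estimates for the survival probability, the mean exit time and the Dirichlet heat kernel of $\Delta^{\alpha/2}+b\cdot\nabla$ in $D$. The boundary decay is governed by the derivatives of the distance function along $b$ of order at most $1/\alpha$. We also determine the regular boundary points. For smooth data, this settles the case $\alpha<1/2$ left open by Zhang and Zhao.

## 1. Introduction

Let $d\ge2$, $0<\alpha\le1$ and $N:=\lfloor1/\alpha\rfloor$. We denote by $Z$ the isotropic $\alpha$-stable process in $\mathbb R^d$ with $Z_0=0$ and $\mathbb E e^{i\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$. Its Lévy density is $J(w)=\mathcal A|w|^{-d-\alpha}$. We write $C_b^{k,1}$ for the functions on $\mathbb R^d$ whose derivatives of order at most $k$ are bounded and Lipschitz.

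**Definition 1.1.** A pair $(D,b)$ is *admissible* if $b$ is a vector field in $C_b^{N-1,1}$, and $D$ is a bounded $C^{1,1}$ open set whose signed distance function is $C^{N,1}$ near $\partial D$.

Smooth data are admissible for every $\alpha$. When $\alpha>1/2$, every bounded $C^{1,1}$ open set and bounded Lipschitz field are admissible. We fix an admissible pair, and a function $\rho\in C_b^{N,1}$ that equals the signed distance near $\partial D$ and satisfies $D=\{\rho>0\}$.

The operator $\Delta^{\alpha/2}+b\cdot\nabla$ generates the solution of
$$X_t=x+\int_0^tb(X_s)\,ds+Z_t .$$
Let $\tau$ be the first exit time of $X$ from $D$, and let $p_D(t,x,y)$ be the transition density of the killed process. The flow of $b$ is denoted by $\theta_t$. A hat marks the corresponding object for the drift $-b$.

For $b=0$, sharp estimates of $p_D$ were proved by Chen, Kim and Song [6], and the decay rate at the boundary is $\rho^{\alpha/2}$. The same estimates hold for Kato class drifts when the index lies in $(1,2)$; see [7], and [4] for the Green function. For $\alpha=1$ and constant drift, Fernández-Real and Ros-Oton [10] found that the exponent depends on the normal component of $b$.

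For $\alpha<1$ the drift dominates at small scales. The heat kernel in $\mathbb R^d$ is understood [11, 13], but much less is known in domains. The closest work is by Zhang and Zhao [15, Theorems 1.5 and 1.6]. They proved upper bounds of order $\rho$ where $b$ points outward, and of order $\rho^\vartheta$, with an unspecified $\vartheta>0$, in the interior of the tangency set. For a general drift they showed that the boundary condition is attained at every tangency point, under a hypothesis that forces $\alpha\ge1/2$. They left the removal of this hypothesis as an open problem. To our knowledge, for $\alpha<1$ no sharp estimate near a tangency point was known, even for a ball with constant drift.

This paper gives such estimates for all admissible pairs. Put
$$a_j:=(b\cdot\nabla)^j\rho\quad(0\le j\le N),\qquad \sigma(x):=\max_{0\le j<1/\alpha}|a_j(x)|^{\alpha/(1-j\alpha)},$$
$$H_t(x):=\max_{0\le s\le t}\operatorname{dist}(\theta_sx,D),\qquad \omega_t(x):=\frac{H_t(x)^\alpha}{t+H_t(x)^\alpha}.$$
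Thus $H_t$ measures how far the flow line has left $D$, and $\sigma$ is the time after which the noise outweighs the distance of the flow line from $\partial D$.

Let $W$ be a coordinate of $Z$. Lemma 3.1 shows that for each $\gamma\in\mathbb R$ there is $\beta(\gamma)\in(0,1)$ with
$$\mathbb P\big(W_s+\gamma s^{1/\alpha}>0\text{ for }1\le s\le\lambda\big)\asymp\lambda^{-\beta(\gamma)},\qquad\lambda\ge1,$$
and that $\beta(0)=1/2$. If $1/\alpha$ is not an integer, set $\gamma(x):=0$. If $\alpha=1/N$, set $\gamma(x):=a_N(\bar x)/N!$, where $\bar x$ is a boundary point nearest to $x$. Define
$$\Phi(t,x):=(1-\omega_t(x))\Big(1\wedge\frac{\sigma(x)}t\Big)^{\beta(\gamma(x))}\exp\Big(-\int_0^{t\wedge\sigma(x)}\omega_s(x)\,\frac{ds}s\Big).$$

**Theorem 1.2.** *Let $T>0$. The following hold for all $x\in D$ and almost all $y\in D$.*

(i) *For $0<t\le T$, $\ \mathbb P_x(\tau>t)\asymp\Phi(t,x)$.*

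(ii) *For $0<t\le T$,*
$$p_D(t,x,y)\asymp\frac{\int_0^t\Phi(s,x)\,\widehat\Phi(t-s,y)\,ds}{\big(t^{1/\alpha}+|\theta_tx-y|+H_t(x)\big)^{d+\alpha}} .$$

(iii) *There is $\lambda_0=\lambda_0(D,b,\alpha)>0$ such that, for $t\ge T$,*
$$p_D(t,x,y)\asymp e^{-\lambda_0t}\,\Phi(1,x)\,\widehat\Phi(1,y).$$

For $z\in\partial D$, let $j(z)$ be the least $j\in\{1,\dots,N\}$ with $a_j(z)\ne0$, and let $j(z)=\infty$ if there is none.

**Corollary 1.3.** *We have $\mathbb E_x\tau\asymp\Phi(1,x)$ on $D$. Let $z\in\partial D$, $j=j(z)$ and $x=z+\delta\nabla\rho(z)$. As $\delta\downarrow0$, with constants depending on $z$,*
$$\mathbb E_x\tau\asymp\begin{cases}1,& j<1/\alpha,\ a_j(z)>0,\\ \delta^{1/j},& j<1/\alpha,\ a_j(z)<0,\\ \delta^{\alpha\beta(a_j(z)/j!)},& j=1/\alpha,\\ \delta^{\alpha/2},& j>1/\alpha.\end{cases}$$
*Moreover, $\lim_{D\ni x\to z}\mathbb E_x\tau=0$ if and only if $z$ is not in the first case.*

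For example, let $b$ be a constant unit vector. On the equator $\{b\cdot z=0\}$ of the unit ball, the decay is $\delta^{\alpha/2}$ for $\alpha>1/2$, $\delta^{\beta(-1/2)/2}$ for $\alpha=1/2$, and $\delta^{1/2}$ for $\alpha<1/2$. On the inner equator of an annulus, the boundary condition is lost exactly when $\alpha<1/2$. So the conclusion of [15, Theorem 1.6] fails for $\alpha<1/2$, and Corollary 1.3 is what replaces it.

In the known cases, $p_D$ is comparable to the free kernel times two survival probabilities [3, 8, 12]. This is false here; see Remark 6.1. Rescaling does not help either, since it makes the drift blow up. Our proof has four steps:

1. We show that the survival probability is comparable to its own time integral divided by $t+H_t^\alpha$.
2. Before time $\sigma$ we solve this relation, using the zeros of a Taylor polynomial of $s\mapsto\rho(\theta_sx)$.
3. After time $\sigma$ we compare with a self-similar boundary in dimension one, with errors that are summable over dyadic scales.
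4. We recover $p_D$ by decomposing at one large jump.

As in [7], the Lévy system and a dual process are used to treat the two ends of a path. The separation of large and small jumps follows [1]. Exponents for self-similar boundaries go back to Breiman [5] in the Brownian case, and [9] studies perturbations of a constant boundary for asymptotically stable walks.

The constants $c,C$, and those implicit in $\asymp$, may change from line to line. Unless stated otherwise they depend only on $d,\alpha,b,D,\rho$ and $T$.

## 2. Exit estimates and duality

Put $Z_t^*:=\sup_{s\le t}|Z_s|$ and $T_r:=\inf\{s:|Z_s|\ge r\}$. The first lemma is a form of Pruitt's estimate [14].

**Lemma 2.1.** *For every stopping time $\zeta$ and all $r,t>0$,*
$$\mathbb P(T_r\le\zeta\wedge t)\le Cr^{-\alpha}\,\mathbb E[T_r\wedge\zeta\wedge t].$$

*Proof.* Take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ outside the unit ball. Then $|\Delta^{\alpha/2}\chi(\cdot/r)|\le Cr^{-\alpha}$. Apply Dynkin's formula at time $T_r\wedge\zeta\wedge t$. ∎

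**Lemma 2.2.** *Let $\zeta$ be a stopping time, $e$ a unit vector and $r\ge t^{1/\alpha}$. Suppose that $\zeta>t$ whenever $T_{r/2}\le\zeta\wedge t$ and $|Z_s-re|\le r/8$ for all $s\in[T_{r/2},t]$. Then*
$$\mathbb P(\zeta>t,\ |Z_t-re|\le r/8)\ge cr^{-\alpha}\,\mathbb E[\zeta\wedge t].$$

*Proof.* Let $R=T_{r/2}\wedge\zeta\wedge t$ and $A=B(re,r/16)$. By the Lévy system,
$$\mathbb P(T_{r/2}\le\zeta\wedge t,\ Z_{T_{r/2}}\in A)=\mathbb E\int_0^R\!\!\int_AJ(w-Z_s)\,dw\,ds\ge cr^{-\alpha}\,\mathbb ER.$$
After $T_{r/2}$, the process moves by at most $r/16$ during time $t$ with conditional probability at least $\mathbb P(Z_1^*\le1/16)>0$. Finally, by Lemma 2.1,
$$\mathbb E[\zeta\wedge t]\le\mathbb ER+t\,\mathbb P(T_{r/2}\le\zeta\wedge t)\le C\,\mathbb ER.\qquad∎$$

Since $D$ is $C^{1,1}$, we can fix $r_0\in(0,1]$ such that $\rho$ is the signed distance within $6r_0$ of $\partial D$, and such that every $x\in D$ has a unit vector $e_x$ with
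$$B(z+re_x,r/2)\subset D\qquad\text{for }z\in\overline D\cap B(x,r_0),\ 0<r\le r_0.\tag{2.1}$$
We take $e_x=\nabla\rho(x)$ when $\operatorname{dist}(x,\partial D)<3r_0$.

Let $K$ be the Lipschitz constant of $b$. Fix $t_0\in(0,1]$ with $Kt_0\le1/16$ and $8\|b\|_\infty t_0+t_0^{1/\alpha}\le r_0$. Gronwall's inequality gives
$$|X_s-\theta_sx|\le2Z_s^*,\qquad|X_s-\theta_sx-Z_s|\le2KsZ_s^*,\qquad s\le t_0.\tag{2.2}$$
Write
$$S_x(t):=\mathbb P_x(\tau>t),\qquad U_x(t):=\int_0^tS_x(s)\,ds=\mathbb E_x[\tau\wedge t].$$
We omit $x$ when it is fixed. Note that $U$ is concave and $tS(t)\le U(t)\le t$.

**Proposition 2.3.** *For $x\in D$ and $t\le t_0$,*
$$S(t)\asymp\frac{U(t)}{t+H_t^\alpha}.\tag{2.3}$$
*Moreover, if $8H_t+t^{1/\alpha}\le r\le r_0$, then*
$$\mathbb P_x(\tau>t,\ |Z_t-re_x|\le r/8)\ge cr^{-\alpha}U(t).\tag{2.4}$$

*Proof.* We check the hypothesis of Lemma 2.2 with $\zeta=\tau$. On the event described there, $Z_t^*\le9r/8$. For $s\in[T_{r/2},t]$, let $z\in\overline D$ be nearest to $\theta_sx$. Then $z\in B(x,r_0)$, and (2.2) gives
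$$|X_s-z-re_x|\le H_t+r/8+9r/64<r/2.$$
So $X_s\in D$ by (2.1). This proves (2.4), and the choice $r=8H_t+t^{1/\alpha}$ gives the lower bound in (2.3).

If $\tau>t$, then $Z_t^*\ge H_t/2$ by (2.2). Lemma 2.1 gives $S(t)\le CH_t^{-\alpha}U(t)$. Together with $S(t)\le U(t)/t$, this is the upper bound. ∎

By [13, Theorem 1.1], $X_t$ has a density bounded by $Ct^{-d/\alpha}$ for $t\le1$. Let $P_t^D(x,dy)$ be the transition kernel of the killed process.

**Lemma 2.4.** *Let $t\le t_0$ and $\check Z_s:=Z_{(t-s)-}-Z_t$ for $s\le t$. For Borel sets $A,B\subset D$ and every measurable path functional $F\ge0$,*
$$\int_B\mathbb E_w[F(\check Z);\,\tau>t,\ X_t\in A]\,dw\asymp\int_A\mathbb E_y[F(Z);\,\widehat\tau>t,\ \widehat X_t\in B]\,dy.$$

*Proof.* The process $\check Z$ has the law of $Z$. The path $s\mapsto X_{(t-s)-}$ solves the equation with drift $-b$ and noise $\check Z$, started at $X_t$. For a fixed noise path, $w\mapsto X_t$ is a bi-Lipschitz bijection of $\mathbb R^d$ with constant $e^{Kt}$. We change variables to $y=X_t$.

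The forward and reversed paths stay in $D$ on the same event, unless some jump starts or ends on $\partial D$. That has probability zero by the Lévy system, because $|\partial D|=0$ and each $X_s$ has a density. ∎

In particular,
$$\int_DP_t^D(w,A)\,dw\le C\int_A\widehat S_y(t)\,dy.\tag{2.5}$$
Split $[0,t]$ into thirds. Using the density bound on the middle third and (2.5) on the last, we get
$$P_t^D(x,dy)\le Ct^{-d/\alpha}\,\frac{U_x(t)}t\,\frac{\widehat U_y(t)}t\,dy,\qquad t\le t_0.\tag{2.6}$$

We will twice use the following consequence of Fekete's lemma. If $q>0$ is nonincreasing on $[0,\infty)$ and $q(s+s')\asymp q(s)q(s')$, then $q(s)\asymp e^{-\lambda s}$ for some $\lambda\ge0$, with the same comparison constants.

## 3. Self-similar boundaries

Let $W=e\cdot Z$ for a unit vector $e$, and put $Y_s=W_s+\gamma s^{1/\alpha}$. For $\lambda\ge1$ and $0<s\le t$, define
$$g(\lambda):=\mathbb P(Y_v>0,\ 1\le v\le\lambda),\qquad h_t(s,w):=\mathbb P(w+Y_v-Y_s>0,\ s\le v\le t).$$
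The function $h_t(s,\cdot)$ is nondecreasing and vanishes on $(-\infty,0]$. By scaling, $\mathbb E\,h_t(s,Y_s)=g(t/s)$.

**Lemma 3.1.** *There is a nonincreasing function $\beta:\mathbb R\to(0,1)$ with $\beta(0)=1/2$ such that, with constants uniform for $\gamma$ in bounded sets,*
$$g(\lambda)\asymp\lambda^{-\beta(\gamma)},\tag{3.1}$$
$$h_t(s,w)\le C\big(1+|w|s^{-1/\alpha}\big)^{\alpha\beta(\gamma)}g(t/s),\tag{3.2}$$
$$h_t(s,w)\ge\tfrac12\,g(t/s)\qquad\text{for }w\ge C_1s^{1/\alpha}.\tag{3.3}$$

*Proof.* Let $\zeta=\inf\{v\ge1:Y_v\le0\}$ and $G(\lambda)=\mathbb E[\zeta\wedge\lambda]=1+\int_1^\lambda g$. For $r\ge C\lambda^{1/\alpha}$, Lemma 2.2 applies at time $\lambda$ and gives
$$\mathbb P(\zeta>\lambda,\ Y_\lambda>r/2)\ge cr^{-\alpha}G(\lambda).$$
Taking $r=C\lambda^{1/\alpha}$ shows that $G(\lambda)\asymp\lambda g(\lambda)$. Combining these facts with Lemma 2.1, we obtain for all $w\ge0$
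$$\mathbb P(\zeta>\lambda,\ Y_\lambda>w)\asymp g(\lambda)\,(1\wedge\lambda w^{-\alpha})\asymp g(\lambda)\,\mathbb P(Y_\lambda>w).$$
Integrating over the level sets of the monotone function $h_{\lambda\mu}(\lambda,\cdot)$ gives
$$g(\lambda\mu)=\mathbb E[h_{\lambda\mu}(\lambda,Y_\lambda);\,\zeta>\lambda]\asymp g(\lambda)g(\mu).$$
This proves (3.1) with some $\beta(\gamma)\ge0$, which is clearly nonincreasing in $\gamma$.

Since $\lambda g(\lambda)\ge c\int_1^\lambda g$, we have $\beta<1$. The tail event $\{\liminf_n n^{-1/\alpha}Y_n<0\}$ has probability at least $\mathbb P(Y_1\le-1)>0$, hence probability one. So $g(\lambda)\to0$ and $\beta>0$.

For (3.2), let $s'=s+|w|^\alpha$. If $s'\ge t$, the right side of (3.2) is bounded below. If $s'<t$, note that for $u\ge0$,
$$\mathbb P(w+Y_{s'}-Y_s>u)\le C(1\wedge s'u^{-\alpha})\le C\,\mathbb P(Y_{s'}>u).$$
Therefore
$$h_t(s,w)\le\mathbb E\,h_t(s',w+Y_{s'}-Y_s)\le Cg(t/s')\le C(s'/s)^{\beta}g(t/s).$$

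By (3.2) and $\beta<1$, we have $\mathbb E[h_t(s,Y_s);\,Y_s>C_1s^{1/\alpha}]\le g(t/s)/2$ for $C_1$ large. Monotonicity then gives (3.3).

Finally, $h_t(1,C_1)\asymp g(t)$. For $\gamma=0$ the left side is comparable to $t^{-1/2}$ by [2, Proposition VIII.2]. ∎

When $\alpha=1$, the process $Y$ is strictly stable, and the same reference gives $\beta(\gamma)=\frac12-\frac1\pi\arctan\gamma$.

The function $\beta$ is nonconstant for every $\alpha$. Indeed, for $\gamma<0$, Lemma 2.1 gives $G'(\lambda)\le C|\gamma|^{-\alpha}G(\lambda)/\lambda$ with $C$ independent of $\gamma$. Hence $1-\beta(\gamma)\le C|\gamma|^{-\alpha}$.

## 4. Survival probability estimates

Fix $x\in D$, and write $\sigma=\sigma(x)$, $\gamma=\gamma(x)$ and $f(s)=\rho(\theta_sx)$. For $t\le t_0$ we have $H_t=\max_{s\le t}f(s)^-$. Let $k$ be the largest integer smaller than $1/\alpha$, and put
$$P(s):=\sum_{j=0}^ka_j(x)\frac{s^j}{j!},\qquad\eta:=\min\Big\{\frac1\alpha-k,\ N+1-\frac1\alpha\Big\}\in(0,1].$$
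We have $f^{(j)}(s)=a_j(\theta_sx)$ for $j\le N$. Also $a_N$ is Lipschitz and $|x-\bar x|\le C\sigma$. Taylor's formula therefore gives
$$|f(s)-P(s)-\gamma s^{1/\alpha}|\le Cs^{1/\alpha}(s+\sigma)^\eta,\qquad s\le t_0.\tag{4.1}$$

**Lemma 4.1.** *For $t\le\sigma\wedge t_0$, $\ S(t)\asymp\Phi(t,x)$.*

*Proof.* Let
$$F(t):=\log\frac{U(t)}t+\int_0^t\omega_s\frac{ds}s.$$
By (2.3), it suffices to show that $F$ is bounded on $(0,\sigma\wedge t_0]$. We have $F(0+)=0$ and, again by (2.3),
$$|F'(s)|=\Big|\frac{S(s)}{U(s)}-\frac1{s+H_s^\alpha}\Big|\le\frac C{s+H_s^\alpha}.\tag{4.2}$$

Write $P(s)=a_0\prod_i(1-s/\xi_i)$, where the $\xi_i$ are the at most $k$ complex roots of $P$. Suppose that $s\le\sigma$ lies in none of the intervals $[|\xi_i|/2,\,2|\xi_i|]$. Then
$$|P(s)|\ge3^{-k}a_0\prod_i\Big(1+\frac s{|\xi_i|}\Big)\ge c\sum_{j\le k}|a_j|s^j\ge cs^{1/\alpha}(\sigma/s)^\eta .$$
By (4.1), $|f-P|\le Cs^{1/\alpha}$. Hence, for a small constant $c_1$, the interval $(0,\sigma\wedge t_0]$ is a union of at most $2k+2$ intervals of two kinds:

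- intervals whose endpoints have bounded ratio;
- intervals $I\subset(0,c_1\sigma]$ on which $|f(s)|\ge cs^{1/\alpha}(\sigma/s)^\eta$, with $c$ independent of $c_1$.

We bound the oscillation of $F$ on each interval. For the first kind, (4.2) suffices. On an interval $I$ of the second kind, $f$ has constant sign.

If $f<0$ on $I$, then $H_s\ge|f(s)|$. So
$$\int_I|F'|\le C\int_0^\sigma(s/\sigma)^{\alpha\eta}\,\frac{ds}s\le C.$$

If $f>0$ on $I$, then $H_s$ equals a constant $H$ on $I$. On $I\cap(0,H^\alpha]$ we use (4.2) again. On $I':=I\cap[H^\alpha,\infty)$ we have $\int_{I'}\omega_s\,ds/s\le1$ and $U(s)/s\asymp S(s)$. It remains to bound the oscillation of $\log S$ on $I'$.

Let $s<s'\le2s$ be points of $I'$. If $s<\tau\le s'$, then $\rho(X_\tau)\le0$, so (2.2) gives $Z_\tau^*\ge cs^{1/\alpha}(\sigma/s)^\eta$. By Lemma 2.1 and $U(s')\le2U(s)\le CsS(s)$,
$$S(s)-S(s')\le C(s/\sigma)^{\alpha\eta}S(s).$$
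Choose $c_1$ so small that the factor on the right is at most $1/2$. These factors have a bounded sum along any dyadic sequence in $I'$, so $\log S$ has bounded oscillation there. ∎

**Lemma 4.2.** *For $\sigma\le t\le t_0$, $\ S(t)\asymp S(\sigma)(\sigma/t)^{\beta(\gamma)}$.*

*Proof.* For $t$ in this range, the definition of $\sigma$ and (4.1) give
$$H_t\le Ct^{1/\alpha},\qquad|f(t)-\gamma t^{1/\alpha}|\le C\varepsilon(t)\,t^{1/\alpha},\qquad\text{where }\varepsilon(t):=(\sigma/t)^\eta+t^\eta.\tag{4.3}$$
By (2.3), $U(t)\asymp tS(t)$, and hence $S(t/2)\le CS(t)$.

It is therefore enough to prove, for one large constant $A$, that
$$S(t_*)\asymp S(t_1)\,g(t_*/t_1)\qquad\text{when }t_1=A\sigma\text{ and }t_*=2^nt_1\le t_0/A.\tag{4.4}$$
The constants below do not depend on $A$. In (4.4), $x$ is close to $\partial D$, so $e_x=\nabla\rho(x)$. We use Section 3 with $e=e_x$ and $h=h_{t_*}$. The function $\gamma(\cdot)$ is bounded, so there is a constant $\bar\beta<1$ with $\beta(\gamma)\le\bar\beta$. Define
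$$m(t):=\mathbb E_x[h(t,Y_t);\,\tau>t],\qquad t_1\le t\le t_*.$$

*Step 1: the size of $m$.* By Lemma 2.1 and the Markov property at time $t$,
$$\mathbb P_x(\tau>t,\ Z_{2t}^*>vt^{1/\alpha})\le Cv^{-\alpha}S(t),\qquad v>0.\tag{4.5}$$
Together with (3.2), this gives $m(t)\le CS(t)g(t_*/t)$. The reverse inequality follows from (3.3) and from (2.4) with $r=Ct^{1/\alpha}$. Thus
$$m(t)\asymp S(t)\,g(t_*/t).\tag{4.6}$$

*Step 2: one dyadic step.* Suppose $2t\le t_*$, and put $\varepsilon=\varepsilon(t)\le2A^{-\eta}$ and $r=\varepsilon^{-1/4}t^{1/\alpha}$. Expanding $\rho$ at $\theta_sx$ and using (2.2), we have
$$|\rho(X_s)-f(s)-W_s|\le C(s+Z_s^*)Z_s^*.$$
Since $t^{1/\alpha}\le t\le\varepsilon$, it follows from (4.3) that on $\{Z_{2t}^*\le r\}$,
$$|\rho(X_s)-Y_s|\le B:=C\varepsilon^{1/2}t^{1/\alpha},\qquad t\le s\le2t.$$
Consequently, on $\{\tau>t,\ Z_{2t}^*\le r\}$,
$$\{Y-B>0\text{ on }[t,2t]\}\subset\{\tau>2t\}\subset\{Y+B>0\text{ on }[t,2t]\}.\tag{4.7}$$
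Set
$$m_\pm:=\mathbb E_x[h(t,Y_t\pm B);\,\tau>t,\ Z_t^*\le r],$$
$$R:=\mathbb E_x[h(t,Y_t)+h(2t,Y_{2t});\,\tau>t,\ Z_{2t}^*>r].$$
By the Markov property of $Y$,
$$m_\pm=\mathbb E_x\big[h(2t,Y_{2t}\pm B);\ \tau>t,\ Z_t^*\le r,\ Y\pm B>0\text{ on }[t,2t]\big].$$
So (4.7) and the monotonicity of $h$ show that both $m(t)$ and $m(2t)$ lie in $[m_--R,\ m_++R]$.

By (3.2) and (4.5),
$$R\le C\varepsilon^{\alpha(1-\bar\beta)/4}S(t)\,g(t_*/t).$$
Given the path up to time $t/2$, the variable $Y_t$ has a density bounded by $Ct^{-1/\alpha}$. Using the monotonicity of $h$ and then (3.2), we get
$$\begin{aligned}m_+-m_-&\le CS(t/2)\,t^{-1/\alpha}\int_{-Cr}^{Cr}\big(h(t,w+B)-h(t,w-B)\big)\,dw\\&\le CS(t)\,t^{-1/\alpha}B\,h(t,Cr+B)\\&\le C\varepsilon^{1/4}S(t)\,g(t_*/t).\end{aligned}$$
In view of (4.6),
$$|m(2t)-m(t)|\le C\varepsilon(t)^\nu m(t),\qquad\nu:=\alpha(1-\bar\beta)/4.$$

*Step 3: summation.* We have $\sum_{i<n}\varepsilon(2^it_1)^\nu\le CA^{-\eta\nu}$. For $A$ large this gives $m(t_*)\asymp m(t_1)$. By (4.6), that is (4.4). ∎

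For $\sigma\le t\le t_0$ we have $1-\omega_t\asymp1$ by (4.3). Lemmas 4.1 and 4.2 therefore prove Theorem 1.2(i) for $t\le t_0$. They apply to the drift $-b$ as well.

## 5. Small time heat kernel estimates

Put
$$I(t,x,y):=\int_0^tS_x(s)\,\widehat S_y(t-s)\,ds,\qquad L(t,x,y):=t^{1/\alpha}+|\theta_tx-y|+H_t(x).$$

**Proposition 5.1.** *For $t\le t_0$ and $x\in D$, $\ P_t^D(x,dy)\asymp L(t,x,y)^{-d-\alpha}I(t,x,y)\,dy$ on $D$.*

*Proof.* Fix $t$, $x$, a number $L>0$ and a nonempty Borel set $A\subset\{y\in D:L\le L(t,x,y)<2L\}$. It suffices to prove that
$$P_t^D(x,A)\asymp Q:=L^{-d-\alpha}\int_AI(t,x,y)\,dy.$$
For $y\in A$ and $s\le t$ we have $|\theta_sx-\theta_{s-t}y|\le4L$, and hence $\widehat H_t(y)\le CL$. By (2.3),
$$U_x(s)\le CL^\alpha S_x(s),\qquad\widehat U_y(s)\le CL^\alpha\widehat S_y(s),\qquad s\le t.\tag{5.1}$$
Since $I(t,x,y)\ge S_x(t)\widehat U_y(t)$, it follows that
$$L^{-d-2\alpha}\,U_x(t)\int_A\widehat U_y(t)\,dy\le CQ.\tag{5.2}$$
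Let $E:=\{\tau>t,\ X_t\in A\}$.

*Upper bound.* If $L\le2t^{1/\alpha}$, the bound follows from (2.6) and (5.2). Assume $L>2t^{1/\alpha}$. Fix an integer $n\ge2+d/\alpha$ and put $\ell=L/(48n)$.

First consider paths having a jump longer than $\ell$. By the Lévy system and (2.5), their contribution to $\mathbb P_x(E)$ is at most
$$C\ell^{-d-\alpha}\int_0^tS_x(s)\int_DP_{t-s}^D(w,A)\,dw\,ds\le CQ.$$

Now consider paths with no such jump. On $E$, (2.2) gives
$$L/2<|\theta_tx-X_t|+H_t(x)\le4Z_t^*.$$
Almost surely $Z_t^*\le Z_{t/2}^*+2\check Z_{t/2}^*$. So at least one of $Z_{t/2}^*$ and $\check Z_{t/2}^*$ exceeds $L/24=2n\ell$.

To exceed $2n\ell$ without jumps longer than $\ell$, the process $Z$ must make $n$ successive displacements of size at least $\ell$. Lemma 2.1 and the strong Markov property give
$$\mathbb P_x\big(\tau>\tfrac t2,\ Z_{t/2}^*>2n\ell,\ \text{no jump longer than }\ell\text{ by time }\tfrac t2\big)\le C\,\frac{U_x(t)}{L^\alpha}\Big(\frac t{L^\alpha}\Big)^{n-1}.\tag{5.3}$$
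If $Z_{t/2}^*>2n\ell$, we use (5.3) on $[0,t/2]$ and (2.6) on $[t/2,t]$. If $\check Z_{t/2}^*>2n\ell$, we use (2.6) on $[0,t/2]$, and on $[t/2,t]$ we use Lemma 2.4 followed by (5.3) for $\widehat X$. In both cases the contribution is at most
$$Ct^{-d/\alpha-1}L^{-\alpha}\Big(\frac t{L^\alpha}\Big)^{n-1}U_x(t)\int_A\widehat U_y(t)\,dy.$$
This is at most $CQ$ by (5.2), because $t\le L^\alpha$ and $n\ge2+d/\alpha$.

*Lower bound.* Let $R=ML$ and $B_s=B(\theta_sx,R/2)$, where $M\ge16$. By (2.2), Lemma 2.1 and (5.1),
$$P_s^D(x,B_s^c)\le CM^{-\alpha}S_x(s),\qquad\widehat P_{t-s}^D(y,B_s^c)\le CM^{-\alpha}\widehat S_y(t-s)\quad(y\in A).$$
Fix $M$ so that $CM^{-\alpha}\le1/2$.

For $\kappa\in(0,1)$, let $\mu(w)=\kappa\mathcal AR^{-d-\alpha}\mathbf 1_{\{|w|\le R\}}$, so that $\mu\le J$. At each jump time $s\le t$, put $q_s=(\mu/J)(Z_s-Z_{s-})\in[0,1]$. Then
$$1\ge1-\prod_s(1-q_s)\ge\sum_sq_s-\sum_{s<s'}q_sq_{s'}.\tag{5.4}$$
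By the Lévy system,
$$\mathbb E_x\Big[\sum_sq_s;\,E\Big]=\int_0^t\!\!\int_DP_s^D(x,dz)\int_D\mu(w-z)\,P_{t-s}^D(w,A)\,dw\,ds.$$
Restrict $z$ and $w$ to $B_s$ and apply Lemma 2.4. This shows that the expression is at least $c\kappa Q$.

Applying the Lévy system twice, and then (2.5) and (5.2), we get
$$\mathbb E_x\Big[\sum_{s<s'}q_sq_{s'};\,E\Big]\le C\|\mu\|_1\|\mu\|_\infty\,U_x(t)\int_A\widehat U_y(t)\,dy\le C\kappa^2Q.$$
For small $\kappa$, (5.4) gives $\mathbb P_x(E)\ge cQ$. ∎

Together with Section 4, this proves Theorem 1.2(ii) for $t\le t_0$.

## 6. Large time heat kernel estimates

*Proof of Theorem 1.2.* Let $t_1=t_0/2$ and $\phi(x)=U_x(t_0)$. By (2.3), $S_x(t)\asymp\phi(x)$ for $t_0/4\le t\le t_0$. For every $t$,
$$tS_x(t)\widehat S_y(t)\le I(t,x,y)\le S_x(t/2)\,\widehat U_y(t)+U_x(t)\,\widehat S_y(t/2).\tag{6.1}$$
So Proposition 5.1 gives
$$P_t^D(x,dy)\asymp\phi(x)\widehat\phi(y)\,dy,\qquad t_1\le t\le t_0.\tag{6.2}$$

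Let $q(s)=\int_D\widehat\phi(x)S_x(s)\,dx$. Since $\phi\asymp P_{t_1}^D1$, we have $\int_D\widehat\phi\,P_s^D\phi\asymp q(s+t_1)$. The semigroup property and (6.2) give
$$q(s+t_1+s')\asymp q(s+t_1)\,q(s').$$
Taking $s=0$ shows that $q(t_1+s')\asymp q(s')$. Hence $q(s+s')\asymp q(s)q(s')$, and so $q(s)\asymp e^{-\lambda_0s}$. Here $\lambda_0>0$, because any jump longer than $\operatorname{diam}D$ kills the process.

Using (6.2) at both ends of the time interval, we obtain
$$P_{t_0+s}^D(x,dy)\asymp\phi(x)\,q(s+t_1)\,\widehat\phi(y)\,dy\asymp e^{-\lambda_0s}\phi(x)\widehat\phi(y)\,dy,\qquad s\ge0.\tag{6.3}$$
In particular, $S_x(t)\asymp e^{-\lambda_0t}\phi(x)$ for $t\ge t_0$.

By its definition, $\Phi(t,x)\asymp\Phi(t_0,x)$ for $t$ in any compact subset of $(0,\infty)$. By Section 4, $\Phi(t_0,x)\asymp\phi(x)$. This completes the proof of (i). Part (ii) for $t_0\le t\le T$ follows from (6.1) and (6.3), since $L(t,x,y)\asymp1$ in that range. Part (iii) follows from (6.3), and from (ii) and (6.1) when $T\le t\le t_0$. ∎

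*Proof of Corollary 1.3.* Integrating $S_x$ gives $\mathbb E_x\tau\asymp\phi(x)\asymp\Phi(1,x)$.

Let $x=z+\delta\nabla\rho(z)$. Then $a_i(x)=O(\delta)$ for $1\le i<j$, $i\le N$.

Suppose $j\ge1/\alpha$. Then $\sigma(x)\asymp\delta^\alpha$, and $f(s)\ge\delta/2-Cs^{1/\alpha}>0$ for $s\le c\delta^\alpha$. The integral in $\Phi(1,x)$ is therefore bounded, and $\Phi(1,x)\asymp\delta^{\alpha\beta(\gamma(x))}$. This gives the last two cases.

Suppose $j<1/\alpha$. Then $\sigma(x)\asymp1$ and
$$f(s)=\delta\,(1+O(s))+\frac{a_j(z)}{j!}\,s^j\,(1+O(s+\delta)).$$
If $a_j(z)>0$, then $H_s=0$ for $s\le c$, and $\Phi(1,x)\asymp1$. If $a_j(z)<0$, then $H_s=0$ for $s\le c\delta^{1/j}$. For $C\delta^{1/j}\le s\le c$ we have $H_s\asymp s^j$, and so $1-\omega_s\le Cs^{1-j\alpha}$. The integral in $\Phi(1,x)$ thus equals $\log\delta^{-1/j}+O(1)$, which gives the second case.

Finally, let $x\to z$ in an arbitrary way. If $j\ge1/\alpha$, then $\sigma(x)\to0$ while $\beta(\gamma(x))$ stays bounded below, so $\Phi(1,x)\to0$. If $j<1/\alpha$ and $a_j(z)<0$, then $\sigma(x)$ stays bounded below, and $H_s(x)\to H_s(z)\ge cs^j$ for small $s$. By Fatou's lemma the integral in $\Phi(1,x)$ tends to infinity. In the remaining case, $\mathbb E_x\tau$ stays bounded below along the normal. ∎

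**Remark 6.1.** (i) Let $\alpha<1$, $a_1(z)<0$, $x=z+\delta\nabla\rho(z)$ and $C\delta\le t\le c$. The computation above gives $S_x(t)\asymp\delta t^{-\alpha}$ and $U_x(t)\asymp\delta$. For $y$ in a compact subset of $D$ and small $t$, Proposition 5.1 gives $p_D(t,x,y)\asymp\delta$. The free kernel times the two survival probabilities is of order $\delta t^{1-\alpha}$. So the time convolution in Theorem 1.2(ii) cannot be replaced by a product.

(ii) When $\alpha=1/N$ with $N\ge2$, the exponent $\beta(\gamma)$ is characterized by (3.1). We have not computed it in closed form for $\gamma\ne0$. For all other $\alpha\in(0,1]$, every quantity in $\Phi$ is explicit.
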